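\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fH}{\mathfrak H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\bq}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
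\newcommand{\dd}{\,\mathrm d}

\title[Optimal Rates for Mixed Chaos Orders]{Optimal Gaussian Approximation Rates for Wiener Chaos Vectors of Mixed Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a random vector whose components lie in Wiener chaoses of arbitrary orders $q_1,\ldots,q_d$. We show that, near the Gaussian law, the distance from the density of $F$ to the standard Gaussian density in any Sobolev space $W^{m,p}$ is equivalent to the maximum of an explicit finite family of cumulants, with constants depending only on the orders, $m$ and $p$. Besides the cumulants known from the case of equal orders, the family contains mixed fourth cumulants and the cumulants in which one order is the sum of the others. No member of the family can be omitted. The same quantity is the optimal rate in total variation, Kolmogorov and all Wasserstein distances, and its square is the optimal rate for relative entropy and Fisher information. We also obtain the optimal rate in these distances for sums of two chaoses of opposite parity, hence for all quadratic polynomials. From degree three on, no such result is possible: a non-Gaussian cubic polynomial can match any number of Gaussian moments, and the total variation and Kolmogorov rates can differ.
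\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Main results and proof strategy}

Throughout, $X$ is an isonormal Gaussian process over an infinite-dimensional real separable Hilbert space $\fH$, and $\cH_l$ is its $l$-th Wiener chaos. The multidimensional fourth moment theorem of Peccati and Tudor \cite{PT05} allows the components of a vector to have different chaos orders. Its optimal rate has so far been identified only when the orders are equal. In that case Chen, Chen and Liu \cite{CCL26} proved that, along a sequence with identity covariance and standard Gaussian limit, the Sobolev distance between the densities has the exact order
\begin{equation}\label{eq:old}
\max\Big\{\max_{i,j,k}|\kappa_{ijk}(F)|,\ \max_i\kappa_{iiii}(F)\Big\}.
\end{equation}
They left mixed orders open and suggested that higher cumulants may then be needed. We solve this problem and determine exactly which cumulants are needed. We then ask whether a theorem of this kind holds for all polynomials of a given degree, and show that it does if and only if the degree is at most two.

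Let $Z$ be a standard Gaussian vector in $\R^d$, with density $\phi$. An \emph{index} is an element $\alpha$ of $[d]^k=\{1,\ldots,d\}^k$, and $|\alpha|=k$ is its length. For a centered vector $F$ and $|\alpha|\geq2$, let $\kappa_\alpha(F)$ be the joint cumulant of $F_{\alpha_1},\ldots,F_{\alpha_k}$, and put
\[
\lambda_\alpha(F):=\kappa_\alpha(F)-\kappa_\alpha(Z).
\]
Thus $\lambda_{ij}=\E[F_iF_j]-\delta_{ij}$, and $\lambda_\alpha=\kappa_\alpha$ for $|\alpha|\geq3$.

Fix $\bq=(q_1,\ldots,q_d)$ with $q_i\geq1$. Write $\cH_\bq:=\cH_{q_1}\times\cdots\times\cH_{q_d}$ and $q:=\max\{2,q_1,\ldots,q_d\}$. Let $\cR(\bq)$ be the set of indices which, up to a permutation, have one of the following forms. Repeated entries are allowed.
\begin{itemize}[leftmargin=2.6em]
\item[(S)] $(i,j_1,\ldots,j_k)$, where $k\geq1$ and $q_i=q_{j_1}+\cdots+q_{j_k}$.
\item[(T)] $(i,j,k)$, where $q_i+q_j+q_k$ is even and each of the three orders is strictly smaller than the sum of the other two.
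\item[(Q)] $(i,i,i,i)$ with $q_i\geq2$, or $(i,i,j,j)$ with $q_i<q_j$.
\end{itemize}
The rate and the leading correction are
\begin{equation}\label{eq:MQ}
M_\bq(F):=\max_{\alpha\in\cR(\bq)}|\lambda_\alpha(F)|,
\qquad
Q_F:=\sum_{k=2}^{2q+1}\frac1{k!}\sum_{\alpha\in[d]^k}\lambda_\alpha(F)H_\alpha,
\end{equation}
where $H_\alpha:=(-1)^{|\alpha|}\partial_\alpha\phi/\phi$. For example, if $\bq=(2,8)$ and $\Cov(F)=I_2$, then
\[
M_\bq(F)=\max\{|\kappa_{111}|,|\kappa_{122}|,|\kappa_{222}|,\kappa_{1111},\kappa_{1122},\kappa_{2222},|\kappa_{11112}|\}.
\]

\begin{theorem}\label{thm:main}
Let $m\in\N_0$ and $p\in[1,\infty]$. There are constants $\eta,c,C>0$, depending only on $\bq$, $m$ and $p$, such that every $F\in\cH_\bq$ with $M_\bq(F)\leq\eta$ has a density $p_F\in W^{m,p}(\R^d)$ and
\[
cM_\bq(F)\leq\norm{p_F-\phi}_{W^{m,p}(\R^d)}\leq CM_\bq(F).
\]
More precisely, $\norm{p_F-\phi-Q_F\phi}_{W^{m,p}(\R^d)}\leq CM_\bq(F)^{3/2}$.
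\end{theorem}

If $F_n\in\cH_\bq$ converges in law to $Z$, then $M_\bq(F_n)\to0$, so the theorem applies for all large $n$. For equal orders and identity covariance, $M_\bq$ coincides with \eqref{eq:old}. Theorem~\ref{thm:main} therefore contains \cite[Theorem~1.1]{CCL26}, now with constants that do not depend on the sequence.

Let $d_{\mathrm{TV}}$ and $d_{\mathrm{Kol}}$ be the suprema of $|\Pp(F\in A)-\Pp(Z\in A)|$ over Borel sets and over lower orthants, respectively. Let $d_{\mathrm W_r}$ be the Wasserstein distance of order $r\in[1,\infty)$. The relative entropy and the relative Fisher information are
\[
\operatorname{Ent}(F):=\int p_F\log\frac{p_F}\phi\dd x,
\qquad
\mathcal I(F):=\int\Big|\nabla\log\frac{p_F}\phi\Big|^2p_F\dd x.
\]

\begin{corollary}\label{cor:metrics}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Let $d_*$ be $d_{\mathrm{TV}}$, $d_{\mathrm{Kol}}$ or $d_{\mathrm W_r}$. There are $c,C>0$, depending only on $\bq$ and $d_*$, such that every $F\in\cH_\bq$ satisfies
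\begin{equation}\label{eq:metrics}
c\min\{1,M_\bq(F)\}\leq\min\{1,d_*(F,Z)\}\leq C\min\{1,M_\bq(F)\}.
\end{equation}
\item Uniformly in $F\in\cH_\bq$, as $M=M_\bq(F)\to0$,
\[
\operatorname{Ent}(F)=\sum_{k=2}^{2q+1}\sum_{\alpha\in[d]^k}\frac{\lambda_\alpha(F)^2}{2\,k!}+O(M^{5/2}),
\qquad
\mathcal I(F)=\sum_{k=2}^{2q+1}\sum_{\alpha\in[d]^k}\frac{\lambda_\alpha(F)^2}{(k-1)!}+O(M^{5/2}).
\]
Both quantities have the exact order $M^2$.
\end{enumerate}
\end{corollary}

The family $\cR(\bq)$ is the unique minimal one.

\begin{theorem}\label{thm:minimal}
For each $\alpha\in\cR(\bq)$ there is a sequence $F_n\in\cH_\bq$, converging in law to $Z$, such that $\lambda_\alpha(F_n)\neq0$ and $\lambda_\beta(F_n)=o(\lambda_\alpha(F_n))$ for every index $\beta$ that is not a permutation of $\alpha$. If $|\alpha|\geq3$, one can take $\Cov(F_n)=I_d$.

Consequently, let $\mathcal A$ be a finite permutation-invariant set of indices of length at least two. The two-sided bounds of Theorem~\ref{thm:main} and Corollary~\ref{cor:metrics}\textup{(i)} hold with $\max_{\alpha\in\mathcal A}|\lambda_\alpha|$ in place of $M_\bq$ if and only if $\mathcal A\supset\cR(\bq)$.
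\end{theorem}

In particular, \eqref{eq:old} fails to be the rate as soon as two orders differ, and cumulants of order $1+q_i/q_j$ are needed whenever $q_j$ divides $q_i$.

The remaining hypothesis is that each component lies in a single chaos. The next theorem shows how far it can be relaxed.

\begin{theorem}\label{thm:sums}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Let $1\leq a<b$ have opposite parity. For $F\in(\cH_a\oplus\cH_b)^d$ put
\[
M_{a,b}(F):=\max\big\{|\lambda_\alpha(F)|:\ |\alpha|\in\{2,3,4,1+b/a\}\big\},
\]
where $1+b/a$ is ignored if it is not an integer. Then \eqref{eq:metrics} holds with $M_{a,b}$ in place of $M_\bq$, with constants depending only on $a$, $b$, $d$ and $d_*$.
\item Let $d=1$ and $a\geq1$. There is a sequence $F_n\in\cH_a\oplus\cH_{3a}$, converging in law to $Z$, such that
\[
\E[F_n^k]=\E[Z^k]\quad(1\leq k\leq n),
\qquad
0<d_{\mathrm{Kol}}(F_n,Z)\leq\frac1n\,d_{\mathrm{TV}}(F_n,Z).
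\]
\end{enumerate}
\end{theorem}

By (i), the cumulants of orders two, three and four give the optimal rate for every centered vector of quadratic polynomials. By (ii), in degree three or more no finite set of cumulants even characterizes the Gaussian law, and no quantity of any kind can be the optimal rate for both $d_{\mathrm{TV}}$ and $d_{\mathrm{Kol}}$. Part (i) has no analogue for all Sobolev norms, because $Z+t(Z^2-1)$ has an unbounded density for every $t\neq0$. We do not decide the case of pairs of equal parity other than $(a,3a)$. We also do not track the dependence on $d$, and the threshold $\eta$ is not explicit.

The proof of Theorem~\ref{thm:main} has three steps. First, we expand the characteristic function of a polynomial vector up to an error $\eps^N$. Here $N$ is arbitrary, and $\eps$ is essentially the fourth root of the diagonal fourth cumulants. Since $\eps\leq CM_\bq^{1/4}$, this error is smaller than any prescribed power of the rate. The sharp estimates on iterated $\Gamma$-variables used in \cite{Chen24,CCL26}, which rely on equal orders, are therefore not needed.

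Second, we pass from characteristic functions to densities by interpolating with a priori bounds. This loses a fixed fraction of the exponent $N$, which is harmless.

Third, we estimate the cumulants in the expansion. Each is a sum over connected multigraphs. The cumulants of type (Q) bound the contraction along any pair of adjacent vertices by $CM_\bq^{1/2}$, so a graph with two disjoint edges contributes $O(M_\bq)$. The only connected graphs without two disjoint edges are stars and triangles. These are the types (S) and (T).

\subsection{Related literature}

The fourth moment theorem is due to Nualart and Peccati \cite{NP05}. In dimension one, the optimal rate was found by Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP12} for smooth test functions, by Nourdin and Peccati \cite{NP15} in total variation, and by Ebina, Nourdin and Peccati \cite{ENP25} in Sobolev norms. For vectors of equal orders it was found by Chen \cite{Chen24} for smooth test functions and in \cite{CCL26} for Sobolev norms, $d_{\mathrm{TV}}$, $d_{\mathrm{Kol}}$ and $d_{\mathrm W_1}$; see \cite{CCL26b} for complex integrals. For mixed orders, upper bounds were given by Nourdin, Peccati and R\'eveillac \cite{NPR10} and, in $d_{\mathrm W_r}$, by Chen and Li \cite{CL26}. Campese \cite{Cam13} obtained optimal rates under additional asymptotic assumptions. Upper bounds for entropy and Fisher information in terms of fourth cumulants appear in \cite{NPS14,NN16,HMP24}. The regularity of our densities comes, as in \cite{CCL26}, from the superconvergence theorem of Herry, Malicet and Poly \cite{HMP24}.

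Scalar Edgeworth expansions of arbitrary order in total variation were proved by Mansanarez, Poly and Swan \cite{MPS25} on one chaos, and by Mansanarez \cite{Man26} on finite sums of chaoses. Section~\ref{sec:expansion} gives a multivariate version of their results, with cruder exponents but also for densities. The idea of reading off an optimal rate from a higher-order expansion is used in \cite{MPS25,ENP25,CCL26}. Expanding characteristic functions through $\Gamma$-variables and truncating the Malliavin matrix are techniques of Tudor and Yoshida \cite{TY23}; see also \cite{BC14} for localized densities. Matching numbers were used by Schulte and Th\"ale \cite{ST16} to bound cumulants on a single chaos. Our use of mixed fourth cumulants rests on an identity of Nourdin and Rosi\'nski \cite{NR14}.

Basse-O'Connor, Kramer-Bang and Svendsen \cite{BKS25} proved a fourth moment theorem, with a bound of order $\sqrt{\kappa_4}$, for sums of two chaoses of opposite parity. They left the optimal rate open, and Theorem~\ref{thm:sums}(i) supplies it. They also found a non-Gaussian element of $\cH_1\oplus\cH_3$ with vanishing fourth cumulant. Theorem~\ref{thm:sums}(ii) extends this to any number of cumulants.

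Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:expansion} proves the expansions, Section~\ref{sec:matching} estimates the cumulants, and Section~\ref{sec:proofs} proves the statements above.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{NP12,Nua06} for the multiple integrals $I_l$, the projections $J_l$ onto $\cH_l$, the contractions $\otimes_r$, and the operators $D$, $\delta$, $L$ and $L^{-1}$. The Malliavin matrix of $F$ is $\gamma_F=(\ip{DF_i}{DF_j})_{i,j}$, its law is $\mu_F$, and $\cP_q:=\cH_1\oplus\cdots\oplus\cH_q$. Constants $c,C$ may depend on the dimension, the degree and the fixed parameters of a statement, but never on $F$.

By hypercontractivity, all $L^r$ norms with $1\leq r<\infty$ are equivalent on $\R\oplus\cP_q$. Together with the Paley--Zygmund inequality, this shows that a tight sequence in $\cP_q^d$ is bounded in every $L^r$. Hence convergence in law in $\cP_q^d$ implies convergence of all moments.

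We write $H_k$ for the monic Hermite polynomials in one variable and $\xi_\alpha=\xi_{\alpha_1}\cdots\xi_{\alpha_k}$. Then $\int e^{\ii\xi\cdot x}H_\alpha\phi\dd x=\ii^{|\alpha|}\xi_\alpha e^{-|\xi|^2/2}$. Orthogonality of the Hermite polynomials gives
\begin{equation}\label{eq:parseval}
\int Q_F^2\,\phi\dd x=\sum_{k=2}^{2q+1}\sum_{\alpha\in[d]^k}\frac{\lambda_\alpha^2}{k!},
\qquad
\int|\nabla Q_F|^2\phi\dd x=\sum_{k=2}^{2q+1}\sum_{\alpha\in[d]^k}\frac{\lambda_\alpha^2}{(k-1)!}.
\end{equation}

For $f\in\fH^{\odot l}$, $g\in\fH^{\odot s}$ and $1\leq r\leq l\wedge s$ we have
\begin{align}
\ip{DI_l(f)}{DI_s(g)}&=\sum_{j=1}^{l\wedge s}j\,j!\binom lj\binom sj I_{l+s-2j}(f\tilde\otimes_jg),\label{eq:carre}\\
\norm{f\otimes_rg}^2&=\ip{f\otimes_{l-r}f}{g\otimes_{s-r}g}.\label{eq:swap}
\end{align}
We call $f\otimes_rg$ \emph{proper} if $1\leq r\leq l\wedge s$ and $r<l\vee s$. The next lemma comes from \cite{NR14}.

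\begin{lemma}\label{lem:NR}
Let $G=I_l(f)$ and $G'=I_s(g)$. Then $\kappa(G,G,G',G')\geq0$, and every proper contraction satisfies $\norm{f\otimes_rg}^2\leq\kappa(G,G,G',G')$.
\end{lemma}

\begin{proof}
The product formula and \cite[Lemma~2.2]{NR14} give
\[
\E[G^2G'^2]=l!\,s!\sum_{r=0}^{l\wedge s}\binom lr\binom sr\norm{f\otimes_rg}^2
+\sum_{r=1}^{l\wedge s}r!^2\binom lr^2\binom sr^2(l+s-2r)!\norm{f\tilde\otimes_rg}^2.
\]
The term $r=0$ equals $\E[G^2]\E[G'^2]$. If $l=s$, each of the two terms with $r=l$ equals $\E[GG']^2$. The remaining terms are nonnegative and add up to the cumulant.
\end{proof}

For $Y\in\cP_q$, define
\[
TG:=\ip{DY}{-DL^{-1}G},\qquad\Gamma_1:=Y,\qquad\Gamma_{k+1}:=T\Gamma_k.
\]
By Malliavin integration by parts and \cite{NP10}, for every $G$ in a finite sum of chaoses,
\begin{equation}\label{eq:ibp}
\E[Ge^{\ii tY}]=\E[G]\,\E[e^{\ii tY}]+\ii t\,\E[(TG)e^{\ii tY}],
\qquad
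\kappa_k(Y)=(k-1)!\,\E[\Gamma_k].
\end{equation}

A \emph{diagram} with degrees $l_1,\ldots,l_k$ is obtained by giving the vertex $v$ a set of $l_v$ slots and pairing all slots, with no pair inside a single vertex. It defines a multigraph without loops. Given kernels $g_v\in\fH^{\odot l_v}$, its \emph{value} is the number obtained by contracting $g_1\otimes\cdots\otimes g_k$ along all pairs.

\begin{theorem}[Diagram formula, {\cite[Chapter~7]{PT11}}]\label{thm:diagram}
The joint cumulant of $I_{l_1}(g_1),\ldots,I_{l_k}(g_k)$ is the sum of the values of the connected diagrams with degrees $l_1,\ldots,l_k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4]{HMP24}}]\label{thm:HMP}
Let $\bq$ be arbitrary and suppose that $F_n\in\cH_\bq$ converges in law to $Z$. Then $\limsup_n\E[(\det\gamma_{F_n})^{-R}]<\infty$ for every $R\geq1$.
\end{theorem}

\section{Cumulant expansions of arbitrary order}\label{sec:expansion}

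In this section $q\geq2$ and $F\in\cP_q^d$, with $F_i=\sum_{l=1}^qI_l(f_{i,l})$. The small parameter is
\[
\eps=\eps(F):=\max\Big\{\max_{i,j}|\lambda_{ij}(F)|,\ \max_{i,l}\kappa_4(J_lF_i)^{1/4}\Big\}.
\]
We assume $\eps\leq1/(2d)$, so that $\frac12I_d\leq\Cov(F)\leq\frac32I_d$. By \eqref{eq:swap} and Lemma~\ref{lem:NR}, every symmetric kernel $g$ of order at least $r$ satisfies
\begin{equation}\label{eq:small}
\norm{f_{i,l}\otimes_rg}\leq\norm{f_{i,l}\otimes_{l-r}f_{i,l}}^{1/2}\norm g\leq\eps\norm g,\qquad1\leq r<l.
\end{equation}

\subsection{Expansion of the characteristic function}

\begin{lemma}\label{lem:Gamma}
Let $\theta\in\R^d$ be a unit vector and $Y=\theta\cdot F$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item We have $\norm{\gamma_F-\E\gamma_F}_2\leq C\eps$, and $|\lambda_\alpha(F)|\leq C_{|\alpha|}\,\eps$ for all $\alpha$.
\item If $N\geq1$ and $n=q(N+1)$, then $\norm{\Gamma_{n+1}}_2\leq C\eps^N$.
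\end{enumerate}
\end{lemma}

\begin{proof}
(i) In \eqref{eq:carre}, applied to two kernels of $F$, each nonconstant term is a proper contraction. It is $O(\eps)$ by \eqref{eq:small}, used with the kernel of larger order. This bounds $\gamma_F-\E\gamma_F$ and $\Gamma_2-\E\Gamma_2$. The operator $T$ kills constants and has bounded norm on each finite sum of chaoses. Hence $\Gamma_k=T^{k-2}(\Gamma_2-\E\Gamma_2)$ is $O(\eps)$ in $L^2$ for $k\geq3$. By \eqref{eq:ibp}, $\kappa_k(\theta\cdot F)=O(\eps)$ uniformly in $\theta$, and polarization gives the bound on $\lambda_\alpha$.

(ii) By \eqref{eq:carre}, $TI_s(g)$ is a linear combination of the integrals $I_{l+s-2r}(f_{i,l}\tilde\otimes_rg)$. Write $T=T_0+T_1$, where $T_0$ collects the terms with $r=l$ and $T_1$ those with $r<l$. On a given finite sum of chaoses, $T_0$ has norm $O(1)$ and lowers the order by at least one. The operator $T_1$ has norm $O(\eps)$ by \eqref{eq:small}, and raises the order by at most $q-2$.

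Expand $\Gamma_{n+1}=(T_0+T_1)^nY$. A word with $j$ letters $T_1$ produces only chaoses of order at most
\[
q+j(q-2)-(n-j)=j(q-1)-qN.
\]
It therefore vanishes if $j<N$. Every other word is $O(\eps^N)$.
\end{proof}

For $N\geq2$ and $n=q(N+1)$, set
\[
\Lambda(\xi):=\sum_{k=2}^n\frac{\ii^k}{k!}\sum_{\alpha\in[d]^k}\lambda_\alpha(F)\xi_\alpha,
\qquad
E_N(z):=\sum_{j=0}^{N-1}\frac{z^j}{j!}.
\]
Let $P_N$ be the real polynomial for which $(1+P_N)\phi$ has Fourier transform $e^{-|\xi|^2/2}E_N(\Lambda(\xi))$. Its degree is at most $nN$, we have $\int P_N\phi\dd x=0$, and coefficientwise
\begin{equation}\label{eq:PN}
P_N=\sum_{k=2}^n\frac1{k!}\sum_{\alpha\in[d]^k}\lambda_\alpha H_\alpha+O\Big(\max_{2\leq|\alpha|\leq n}\lambda_\alpha^2\Big).
\end{equation}

\begin{proposition}\label{prop:fourier}
For all $\xi\in\R^d$,
\[
\big|\E[e^{\ii\xi\cdot F}]-e^{-|\xi|^2/2}E_N(\Lambda(\xi))\big|\leq C\eps^N(1+|\xi|)^{nN+1}.
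\]
\end{proposition}

\begin{proof}
Fix a unit vector $\theta$. Put $Y=\theta\cdot F$, $\varphi(t)=\E[e^{\ii tY}]$ and $\Lambda_t=\Lambda(t\theta)$. Starting from $\varphi'(t)=\ii\E[\Gamma_1e^{\ii tY}]$ and applying \eqref{eq:ibp} $n$ times, we get
\[
\varphi'(t)=(-t+\Lambda_t')\varphi(t)+\rho(t),\qquad\rho(t):=\ii(\ii t)^n\,\E[\Gamma_{n+1}e^{\ii tY}].
\]
Thus $u(t):=e^{t^2/2}\varphi(t)$ satisfies $u'=\Lambda_t'u+e^{t^2/2}\rho$. Integrate the derivative of $s\mapsto E_N(\Lambda_t-\Lambda_s)u(s)$ over $[0,t]$. This gives
\[
u(t)-E_N(\Lambda_t)=\int_0^t\Big(\frac{(\Lambda_t-\Lambda_s)^{N-1}}{(N-1)!}\Lambda_s'\,\varphi(s)+E_N(\Lambda_t-\Lambda_s)\rho(s)\Big)e^{s^2/2}\dd s.
\]
For $0\leq s\leq t$, Lemma~\ref{lem:Gamma} gives $|\Lambda_s|+|\Lambda_s'|\leq C\eps(1+t)^n$ and $|\rho(s)|\leq C\eps^Nt^n$. Also $|\varphi|\leq1$. Multiplying by $e^{-t^2/2}$ proves the claim.
\end{proof}

\subsection{Localized densities and their expansion}

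Fix a smooth function $\psi$ on symmetric matrices, with values in $[0,1]$ and compact support in the positive definite cone, such that $\psi(A)=1$ when $\frac14I_d\leq A\leq2qI_d$. We have $\Cov(F)\leq\E\gamma_F\leq q\Cov(F)$. Hence Lemma~\ref{lem:Gamma}(i), hypercontractivity and Markov's inequality yield
\begin{equation}\label{eq:cutoff}
\Pp(\psi(\gamma_F)\neq1)\leq\Pp\big(\norm{\gamma_F-\E\gamma_F}>\tfrac14\big)\leq C_j\,\eps^j\qquad\text{for every }j\geq1.
\end{equation}

\begin{lemma}\label{lem:apriori}
Fix $s,\ell\in\N$. There is $\eta>0$ such that the following holds in each of the two cases
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]
\item $\chi=\psi(\gamma_F)$;
\item $\chi=1$, $F\in\cH_\bq$ and $\eps(F)\leq\eta$.
\end{enumerate}
The measure $\E[\chi\mathbf 1_{\{F\in\cdot\}}]$ has a density $p_\chi\in C^s(\R^d)$, and $|\partial_\alpha p_\chi(x)|\leq C(1+|x|)^{-\ell}$ for $0\leq|\alpha|\leq s$. In case \textup{(b)} we also have $\E[|\nabla\log p_F(F)|^4]\leq C$.
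\end{lemma}

\begin{proof}
Let $w$ be a smooth function with compact support in the positive definite cone, and put $w_{ij}(A)=w(A)(A^{-1})_{ij}$. Let $G$ lie in a finite sum of chaoses and let $g\in C_b^\infty(\R^d)$. The chain rule and duality give
\begin{gather*}
\E[w(\gamma_F)G\,\partial_ig(F)]=\sum_j\E\big[g(F)\,\delta\big(w_{ij}(\gamma_F)G\,DF_j\big)\big],\\
\delta\big(w(\gamma_F)G\,DF_j\big)=-w(\gamma_F)\big(G\,LF_j+\ip{DG}{DF_j}\big)-\sum_{k\leq l}\partial_{kl}w(\gamma_F)\,G\ip{D(\gamma_F)_{kl}}{DF_j}.
\end{gather*}
The second right-hand side is a sum of terms of the same form as $w(\gamma_F)G$, so we can iterate. For every monomial $\pi$ of degree at most $\ell$ and every $|\alpha|\leq s+d+1$, we obtain
\begin{equation}\label{eq:weights}
\E[\chi\,\pi(F)\,\partial_\alpha g(F)]=\E[g(F)\,\Xi],\qquad\norm\Xi_4\leq C.
\end{equation}
Indeed, in case (a), $\Xi$ is a finite sum of bounded functions of $\gamma_F$ multiplied by variables of bounded degree and bounded $L^2$ norm.

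In case (b) we start from $w=1$, and the functions $w$ that arise are polynomials divided by powers of the determinant. If $\E[(\det\gamma_F)^{-R}]\leq C$ for a large enough $R=R(d,q,s,\ell)$, the same computation is justified by the usual regularization of $1/\det\gamma_F$ \cite[Section~2.1]{Nua06}, and H\"older's inequality gives \eqref{eq:weights}. This negative moment is uniformly bounded once $\eta$ is small. Otherwise there would be $F_n\in\cH_\bq$ with $\eps(F_n)\to0$ and $\E[(\det\gamma_{F_n})^{-R}]\to\infty$. By Lemma~\ref{lem:Gamma}(i) and the method of moments, $F_n$ would converge in law to $Z$, contradicting Theorem~\ref{thm:HMP}.

Take $g(x)=e^{\ii\xi\cdot x}$ in \eqref{eq:weights}. The Fourier transform of the measure $\E[\chi\pi(F)\mathbf 1_{\{F\in\cdot\}}]$ is then $O((1+|\xi|)^{-s-d-1})$. So $p_\chi$ exists, and $\pi p_\chi$ has continuous derivatives up to order $s$, bounded by $C$. The Leibniz rule and induction on $|\alpha|$ show that $|\pi\,\partial_\alpha p_\chi|\leq C$. Finally, in case (b), \eqref{eq:weights} with $\pi=1$ and $\alpha=(i)$ says that $\partial_i\log p_F(F)=-\E[\Xi\mid F]$. This gives the last assertion.
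\end{proof}

\begin{proposition}\label{prop:edgeworth}
Fix $N\geq1$ and $m,\ell\in\N_0$, and put $P=P_{4N}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item Every $F\in\cP_q^d$ with $\eps\leq1/(2d)$ satisfies
\[
\int(1+|x|)^\ell\,\big|\mu_F-(1+P)\phi\big|(\mathrm dx)\leq C\eps^N.
\]
\item There is $\eta>0$ such that every $F\in\cH_\bq$ with $\eps\leq\eta$ has a density $p_F\in C^m(\R^d)$, and
\[
\big|\partial_\alpha\big(p_F-(1+P)\phi\big)(x)\big|\leq C\eps^N(1+|x|)^{-\ell},\qquad0\leq|\alpha|\leq m.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\chi=\psi(\gamma_F)$ for (i) and $\chi=1$ for (ii). Put $e=p_\chi-(1+P)\phi$. By Proposition~\ref{prop:fourier} and \eqref{eq:cutoff},
\[
|\hat e(\xi)|\leq C\eps^{4N}(1+|\xi|)^K
\]
for some $K=K(q,N)$. Let $s=K+2(m+d+1)$ and $\ell'=\ell+d+1$. Lemma~\ref{lem:apriori} gives $|\partial_\alpha e(x)|\leq C(1+|x|)^{-2\ell'}$ for $|\alpha|\leq s$. In particular $|\hat e(\xi)|\leq C(1+|\xi|)^{-s}$.

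The geometric mean of the two bounds on $\hat e$ is $C\eps^{2N}(1+|\xi|)^{-m-d-1}$. Fourier inversion gives $|\partial_\alpha e|\leq C\eps^{2N}$ for $|\alpha|\leq m$. Taking a geometric mean again,
\[
|\partial_\alpha e(x)|\leq C\eps^N(1+|x|)^{-\ell'}.
\]
This proves (ii). For (i), integrate the bound on $e$, and note that $\E[(1-\chi)(1+|F|)^\ell]\leq C\eps^N$ by \eqref{eq:cutoff} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Cumulant estimates via matchings}\label{sec:matching}

\begin{lemma}\label{lem:matching}
Let $k\geq4$. For $1\leq v\leq k$, let $G_v=I_{l_v}(g_v)$ with $1\leq l_v\leq q$ and $\norm{g_v}\leq A$. Suppose that every proper contraction $g_u\otimes_rg_v$ with $u\neq v$ has norm at most $\tau$. Then, with $C=C(k,q,A)$:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2em]
\item if no $l_v$ is the sum of the other orders, then $|\kappa(G_1,\ldots,G_k)|\leq C\tau^2$;
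\item if $k\geq2q+2$, then $|\kappa(G_1,\ldots,G_k)|\leq C\tau^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:diagram} it suffices to bound the value of one connected diagram. If $u$ and $v$ are joined by exactly $r\geq1$ edges, then $g_u\otimes_rg_v$ is proper, since otherwise $\{u,v\}$ would be a connected component.

Suppose that there are $\nu$ disjoint pairs of adjacent vertices. Contract each pair along all the edges joining it. What remains is a network without loops, formed by $\nu$ tensors of norm at most $\tau$ and $k-2\nu$ tensors of norm at most $A$. Now contract these tensors one after another, each time along all shared edges. By the Cauchy--Schwarz inequality, the value is at most $\tau^\nu A^{k-2\nu}$ in modulus.

(i) If a connected graph on at least four vertices has no two disjoint edges, it is a star. The degree of its center is then the sum of the other degrees, which we have excluded. So we can take $\nu=2$.

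(ii) A spanning tree is bipartite and has $k-1\geq2q+1$ edges. Each vertex meets at most $q$ of them, so a vertex cover has at least three vertices. By K\H onig's theorem we can take $\nu=3$.
\end{proof}

From now on we treat two settings together:
\begin{itemize}[leftmargin=2.6em]
\item[(A)] $F\in\cH_\bq$ and $M:=M_\bq(F)$;
\item[(B)] $F\in(\cH_a\oplus\cH_b)^d$ with $a<b$ of opposite parity, $q:=b$ and $M:=M_{a,b}(F)$.
\end{itemize}
In both, $Q_F$ is defined by \eqref{eq:MQ}. All indices in the definition of $M$ have length at most $\max\{4,q+1\}\leq2q+1$.

\begin{proposition}\label{prop:cumulants}
In both settings, if $M\leq1$, then $\eps(F)\leq CM^{1/4}$ and
\[
|\lambda_\alpha(F)|\leq C_{|\alpha|}M\quad(|\alpha|\geq2),
\qquad
|\lambda_\alpha(F)|\leq C_{|\alpha|}M^{3/2}\quad(|\alpha|\geq2q+2).
\]
\end{proposition}

\begin{proof}
\emph{Setting} (A). Write $F_i=I_{q_i}(f_i)$. If $q_i=q_j$, then $(i,j)$ has type (S), and otherwise $\lambda_{ij}=0$. So $|\lambda_{ij}|\leq M$ and $\norm{f_i}^2\leq2$. Also $\kappa_{iiii}\leq M$ for every $i$, which gives the bound on $\eps$.

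By Lemma~\ref{lem:NR}, a proper contraction $f_i\otimes_rf_j$ has norm at most $M^{1/2}$ if $i=j$ or $q_i\neq q_j$. If $q_i=q_j$, the same bound follows from \eqref{eq:swap} and the case $i=j$. Lemma~\ref{lem:matching} with $\tau=M^{1/2}$ now gives the estimate for $|\alpha|\geq2q+2$. It also gives $|\lambda_\alpha|\leq CM$ when $|\alpha|\geq4$ and $\alpha$ is not of type (S). For type (S), $|\lambda_\alpha|\leq M$ by definition.

Finally let $\alpha=(i,j,k)$. In a diagram on three vertices, the edge multiplicities are $(q_i+q_j-q_k)/2$ and its two analogues. So $\kappa_\alpha=0$ unless these numbers are nonnegative integers. If they are, then $\alpha$ has type (T) when all three are positive and type (S) otherwise.

\emph{Setting} (B). Let $\theta$ be a unit vector and write $Y=\theta\cdot F=Y_a+Y_b$ with $Y_a\in\cH_a$ and $Y_b\in\cH_b$. Joint cumulants of odd total degree vanish. Hence, as observed in \cite{BKS25},
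\[
\kappa_4(Y_a)+6\kappa(Y_a,Y_a,Y_b,Y_b)+\kappa_4(Y_b)=\kappa_4(Y)\leq CM.
\]
The three terms are nonnegative by Lemma~\ref{lem:NR}. This bounds $\eps$, and shows that all proper contractions of the two kernels are $O(M^{1/2})$.

Now expand $\kappa_k(Y)$ into joint cumulants of $Y_a$ and $Y_b$. Among $k\geq3$ orders taken from $\{a,b\}$, one can be the sum of the others only if $b=(k-1)a$. Lemma~\ref{lem:matching} therefore gives $|\kappa_k(Y)|\leq CM$ for $k\geq5$ with $k\neq1+b/a$, and $|\kappa_k(Y)|\leq CM^{3/2}$ for $k\geq2q+2$. Polarization transfers these bounds to $\lambda_\alpha$. The other lengths are covered by the definition of $M$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Optimal Sobolev rate}

By Proposition~\ref{prop:cumulants} and \eqref{eq:parseval}, $\int Q_F^2\phi\dd x$ lies between $cM^2$ and $CM^2$ when $M\leq1$. Let $\mathcal V$ be the space of polynomials of degree at most $2q+1$ with zero Gaussian mean. It is finite-dimensional, so for every norm $\norm\cdot_*$ on $\mathcal V$,
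\begin{equation}\label{eq:norm}
cM\leq\norm{Q_F}_*\leq CM.
\end{equation}

Next fix an integer $A\geq2$ and apply Proposition~\ref{prop:edgeworth} with $N=4A$. We have $\eps^N\leq CM^A$. By \eqref{eq:PN} and Proposition~\ref{prop:cumulants}, the polynomial $P$ satisfies, coefficientwise,
\begin{equation}\label{eq:PQ}
P=Q_F+O(M^{3/2}).
\end{equation}
For all sufficiently small $M$ we thus have, in both settings,
\begin{equation}\label{eq:TVexp}
\int(1+|x|)^\ell\,\big|\mu_F-(1+P)\phi\big|(\mathrm dx)\leq CM^A,
\end{equation}
and, in setting (A),
\begin{equation}\label{eq:pointexp}
\big|\partial_\alpha\big(p_F-(1+P)\phi\big)(x)\big|\leq CM^A(1+|x|)^{-\ell},\qquad0\leq|\alpha|\leq m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $A=2$ and $\ell=d+1$. Then \eqref{eq:PQ} and \eqref{eq:pointexp} give
\[
\norm{p_F-\phi-Q_F\phi}_{W^{m,p}}\leq CM^{3/2}.
\]
Apply \eqref{eq:norm} to the norm $Q\mapsto\norm{Q\phi}_{W^{m,p}}$. If $\eta$ is small enough, the error is at most half of $\norm{Q_F\phi}_{W^{m,p}}$, and the two-sided bound follows.
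\end{proof}

\subsection{Probability metrics, entropy and Fisher information}

\begin{proof}[Proof of Corollary~\ref{cor:metrics}\textup{(i)} and Theorem~\ref{thm:sums}\textup{(i)}]
Suppose first that $M\leq\eta$ with $\eta$ small. For a signed measure $\sigma$ of total mass zero, consider the suprema of $|\int g\dd\sigma|$ over three classes of functions $g$: indicators of Borel sets, indicators of lower orthants, and $1$-Lipschitz functions. Each supremum is at most $\int(1+|x|)\,|\sigma|(\mathrm dx)$, and each defines a norm $\norm\cdot_*$ on $\mathcal V$ through $\sigma=Q\phi\dd x$. By \eqref{eq:PQ} and \eqref{eq:TVexp},
\[
d_*(F,Z)=\norm{Q_F}_*+O(M^{3/2})\qquad\text{for }d_*\in\{d_{\mathrm{TV}},d_{\mathrm{Kol}},d_{\mathrm W_1}\}.
\]
With \eqref{eq:norm}, this proves both bounds for these three distances. It also proves the lower bound for $d_{\mathrm W_r}\geq d_{\mathrm W_1}$.

For the upper bound on $d_{\mathrm W_r}$ we may assume that $r$ is an even integer. Take $A=\ell=r$ and set
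\[
h:=\frac{1+P+P^r}{1+\int P^r\phi\dd x}.
\]
Since $\inf_{u\in\R}(1+u+u^r)>0$, the function $h\phi$ is a probability density with $h\geq c>0$. The coefficients of $h-1-P$ are $O(M^r)$. By \cite[Theorem~6.15]{Vil09} and \eqref{eq:TVexp},
\[
d_{\mathrm W_r}(\mu_F,h\phi)^r\leq2^{r-1}\int|x|^r\,|\mu_F-h\phi|(\mathrm dx)\leq CM^r.
\]
Expanding $h-1$ in Hermite polynomials, we find a polynomial $u$, with coefficients $O(M)$, such that $\operatorname{div}(\phi\nabla u)=-(h-1)\phi$. Put $h_t=1+t(h-1)$ for $0\leq t\leq1$. The densities $h_t\phi$ solve the continuity equation with velocity $\nabla u/h_t$. The Wasserstein length of such a curve is at most the time integral of the $L^r$ norm of its velocity \cite[Theorem~8.3.1]{AGS08}. Hence
\[
d_{\mathrm W_r}(h\phi,\phi)\leq\int_0^1\Big(\int|\nabla u|^rh_t^{1-r}\phi\dd x\Big)^{1/r}\dd t\leq CM.
\]

Now suppose that $M>\eta$. The upper bound in \eqref{eq:metrics} is trivial. If the lower bound failed, there would be vectors $F_n$ with $M(F_n)>\eta$ and $d_*(F_n,Z)\to0$. They would converge in law to $Z$, so their cumulants would converge and $M(F_n)\to0$. This is a contradiction.
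\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:metrics}\textup{(ii)}]
If $M=0$, then $F$ is standard Gaussian. Otherwise use \eqref{eq:pointexp} with $A=24$, $m=1$ and $\ell=d+3$. Put $h=p_F/\phi$ and $B=\{\phi\geq M^{12}\}$. Then
\[
\mathcal I(F)=\int\frac{|\nabla h|^2}h\,\phi\dd x,\qquad
\operatorname{Ent}(F)=\int\Psi(h)\phi\dd x,\qquad\Psi(u):=u\log u-u+1\geq0.
\]

On $B$, the remainder in \eqref{eq:pointexp} divided by $\phi$ is $O(M^{12})$, and so is its gradient. By \eqref{eq:PQ} there is $K$ such that, with $w=(1+|x|)^K$,
\[
|h-1-Q_F|+|\nabla h-\nabla Q_F|\leq CM^{3/2}w,\qquad|Q_F|+|\nabla Q_F|\leq CMw\qquad\text{on }B.
\]
Since $|x|^2\leq24\log(1/M)$ on $B$, we have $|h-1|\leq\frac12$ there for small $M$. Thus $1/h=1+O(Mw)$ and $\Psi(h)=\frac12(h-1)^2+O(M^3w^3)$ on $B$. Up to $O(M^{5/2})$, the contributions of $B$ to $\mathcal I(F)$ and $\operatorname{Ent}(F)$ are therefore $\int_B|\nabla Q_F|^2\phi\dd x$ and $\frac12\int_BQ_F^2\phi\dd x$.

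Off $B$ we have $\phi\leq M^6\phi^{1/2}$. So these two integrals can be extended to $\R^d$ at a cost $O(M^6)$, and \eqref{eq:pointexp} gives
\[
\int_{B^c}(1+|x|^2)(p_F+\phi)\dd x\leq CM^6.
\]
As $p_F\leq C$, we have $\Psi(h)\phi\leq C(1+|x|^2)p_F+\phi$. So $B^c$ contributes $O(M^6)$ to the entropy. By Lemma~\ref{lem:apriori}, its contribution to the Fisher information is at most
\[
\E\big[|\nabla\log p_F(F)+F|^4\big]^{1/2}\,\Pp(F\notin B)^{1/2}\leq CM^3.
\]
The result follows from \eqref{eq:parseval} and \eqref{eq:norm}.
\end{proof}

\subsection{Minimality of the family of cumulants}

Our examples are first built from Gaussian variables that play the role of chaos elements of prescribed orders. Let $U_1,\ldots,U_s$ be independent standard Gaussian variables with integer \emph{weights} $w_1,\ldots,w_s\geq1$. We give the product $\prod_jH_{k_j}(U_j)$ the weight $\sum_jk_jw_j$. The following lemma is a form of the classical limit theorem for elementary symmetric polynomials \cite{RV80}; see \cite{Ass26} for a systematic study of such limits.

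\begin{lemma}\label{lem:model}
Let each component $Y_i$ of a random vector $Y$ be a linear combination of such products of weight $l_i\geq1$. Then there are vectors in $\prod_i\cH_{l_i}$ whose joint moments converge to those of $Y$.
\end{lemma}

\begin{proof}
Let $\zeta_{j,i}$, $i\geq1$, be products of $w_j$ variables $X(e)$, where all the vectors $e$ used are distinct elements of an orthonormal basis. Put
\[
S^{(n)}_{j,k}:=n^{-k/2}\sum_{i_1,\ldots,i_k\leq n\text{ distinct}}\zeta_{j,i_1}\cdots\zeta_{j,i_k}.
\]
Then $\prod_jS^{(n)}_{j,k_j}$ lies in the chaos of order $\sum_jk_jw_j$. By Newton's identities, $S^{(n)}_{j,k}$ is a fixed polynomial in the power sums $n^{-r/2}\sum_{i\leq n}\zeta_{j,i}^r$. These converge jointly in law to $U_j$ for $r=1$, to $1$ for $r=2$, and to $0$ for $r\geq3$. So the variables $S^{(n)}_{j,k}$ converge jointly in law to the coefficients of $z^k/k!$ in $\exp(zU_j-z^2/2)$, that is, to $H_k(U_j)$. Replace each $H_k(U_j)$ in $Y$ by $S^{(n)}_{j,k}$. The degrees are bounded, so the moments converge too.
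\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Give $Z_l$ the weight $q_l$. Let $U,V,W$ be further independent standard Gaussian variables, and let $(e_l)$ be the canonical basis of $\R^d$. For small $t>0$ we construct a vector $Y^t$, whose $l$-th component has weight $q_l$, such that
\begin{equation}\label{eq:cgf}
\log\E[e^{\xi\cdot Y^t}]=\tfrac12|\xi|^2+c\,t^s\xi_\alpha+O(t^{s+1})
\end{equation}
for some $c>0$ and $1\leq s\leq4$. This is meant coefficientwise, as an identity of formal power series in $\xi$.

If $\alpha=(i,j)$, take $Y^t=Z+tZ_je_i$, which gives $s=1$. If $|\alpha|\geq3$, take
\[
Y^t_l=(1-t^2\E[B_l^2])^{1/2}Z_l+tB_l,
\]
with the vector $B$ chosen below. In each case the components of $B$ are orthogonal to each other and to those of $Z$, so $\Cov(Y^t)=I_d$.

\emph{Type} (S), $\alpha=(i,j_1,\ldots,j_k)$ with $k\geq2$. Take $B=H_{(j_1,\ldots,j_k)}(Z)e_i$. The coefficient of $t$ in \eqref{eq:cgf} is $\xi_i\,\E[B_ie^{\xi\cdot Z-|\xi|^2/2}]=\xi_\alpha$, so $s=1$.

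\emph{Type} (T), $\alpha=(i,j,k)$. Give $U$, $V$ and $W$ the weights $(q_j+q_k-q_i)/2$, $(q_i+q_k-q_j)/2$ and $(q_i+q_j-q_k)/2$. Take $B=VWe_i+UWe_j+UVe_k$. It is independent of $Z$, and $\E[(\xi\cdot B)^3]=6\xi_\alpha$, so $s=3$.

\emph{Type} (Q), $\alpha=(i,i,j,j)$ with $q_i<q_j$. Give $U$ the weight $q_j-q_i$ and take $B=Z_iUe_j$. We have
\[
\log\E[e^{\xi_iZ_i+t\xi_jZ_iU}]=\frac{\xi_i^2}{2(1-t^2\xi_j^2)}-\frac12\log(1-t^2\xi_j^2),
\]
so \eqref{eq:cgf} holds with $s=2$ and $c=\frac12$.

\emph{Type} (Q), $\alpha=(i,i,i,i)$. Give $U$ and $V$ the weights $1$ and $q_i-1$, and take $B=UVe_i$. Since $\log\E[e^{t\xi_iUV}]=-\frac12\log(1-t^2\xi_i^2)$, we get $s=4$ and $c=\frac14$.

By Lemma~\ref{lem:model}, for each large $n$ there is $F_n\in\cH_\bq$ whose cumulants of order at most $n$ are within $n^{-5}$ of those of $Y^{1/n}$. If $|\alpha|\geq3$, we can arrange that $\Cov(F_n)=I_d$. Indeed, the covariance matrices of the approximating vectors in Lemma~\ref{lem:model} tend to $I_d$ and have zero entries between components of different orders. Multiplying by their inverse square roots therefore preserves both $\cH_\bq$ and the limiting moments. By \eqref{eq:cgf} and the method of moments, $(F_n)$ has the required properties.

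Finally, if $\mathcal A\supset\cR(\bq)$, then $\max_{\mathcal A}|\lambda_\beta|$ is equivalent to $M_\bq$ on $\{M_\bq\leq1\}$ by Proposition~\ref{prop:cumulants}, and it is always at least $M_\bq$. If $\alpha\in\cR(\bq)\setminus\mathcal A$, then $\max_{\mathcal A}|\lambda_\beta(F_n)|=o(M_\bq(F_n))$ along the sequence just constructed, so the upper bounds fail.
\end{proof}

\subsection{The obstruction in degree three}

Let $\mathcal W=\cH_a\oplus\cH_{3a}$. Since $\fH$ is infinite-dimensional, the laws of elements of $\mathcal W$ are stable under scaling and under independent sums.

\begin{lemma}\label{lem:signs}
For every even $l\geq4$ and each sign, there is a symmetric random variable $W_l^\pm\in\mathcal W$ with $\kappa_j(W_l^\pm)=0$ for $3\leq j<l$ and $\pm\kappa_l(W_l^\pm)>0$.
\end{lemma}

\begin{proof}
Write $l=2k$. We first find symmetric variables $Y^\pm\in\mathcal W$ with $\pm\kappa_l(Y^\pm)>0$. Symmetry costs nothing, because subtracting an independent copy doubles the even cumulants. Give $U$ and $V$ the weight $a$. By Lemma~\ref{lem:model}, it suffices to find both signs among linear combinations of $U$, $H_3(U)$ and $UH_2(V)$.

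By Theorem~\ref{thm:diagram}, $\kappa_l(H_3(U))$ is the number of connected diagrams with $l$ vertices of degree three. This number is positive.

For the negative sign with $k$ even, consider $U-tH_3(U)$. A diagram with $j$ vertices of degree three and $2k-j$ of degree one has $k+j$ edges. It can be connected only if $j\geq k-1$, and for $j=k-1$ connected diagrams exist, namely trees. Hence $\kappa_l(U-tH_3(U))=c(-t)^{k-1}+O(t^k)$ with $c>0$. This is negative for small $t>0$.

For the negative sign with $k$ odd, consider $Y=U(1-tH_2(V))$. Given $V$, it is centered Gaussian with variance $S=(1-tH_2(V))^2$. Therefore
\[
\kappa_{2k}(Y)=\frac{(2k)!}{2^kk!}\,\kappa_k(S),\qquad
\kappa_k(S)=(-2t)^k\,2^{k-1}(k-1)!+O(t^{k+1}).
\]
Again this is negative for small $t>0$.

We now argue by induction on $l$. Start from $Y^\pm$ and treat $j=4,6,\ldots,l-2$ in turn. Suppose that the current variable has $j$-th cumulant $y\neq0$. Let $W$ be the one of $W_j^\pm$ whose $j$-th cumulant has the sign of $-y$. Add $n$ independent copies of $sW$, where $ns^j|\kappa_j(W)|=|y|$. This cancels the $j$-th cumulant and leaves those of orders $3,\ldots,j-1$ unchanged. It changes the $l$-th cumulant by $O(n^{1-l/j})$, so its sign is preserved if $n$ is large. After the last step we have $W_l^\pm$.
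\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}\textup{(ii)}]
Fix an even $l\geq4$. Let $S_\nu$ be the sum of $\nu$ independent copies of $W_l^+$, normalized to have variance one. Its first $l-1$ moments are those of $Z$. Moreover $\lambda_j(S_\nu)=\nu^{1-j/2}\lambda_j(S_1)$ and $\eps(S_\nu)=O(\nu^{-1/4})$. Proposition~\ref{prop:edgeworth}(i) with $N=2l$, together with \eqref{eq:PN}, shows that in total variation norm
\[
\mu_{S_\nu}-\phi=\frac{\kappa_l(S_\nu)}{l!}\,\phi^{(l)}+o\big(\kappa_l(S_\nu)\big),\qquad\nu\to\infty.
\]
Hence $d_{\mathrm{TV}}(S_\nu,Z)\to0$, the Kolmogorov distance is positive, and
\[
\frac{d_{\mathrm{TV}}(S_\nu,Z)}{d_{\mathrm{Kol}}(S_\nu,Z)}\longrightarrow r_l:=\frac{\norm{\phi^{(l)}}_{L^1}}{2\norm{\phi^{(l-1)}}_{L^\infty}}.
\]
Using the Fourier transform,
\begin{align*}
\norm{\phi^{(l)}}_{L^1}&\geq\sup_\xi|\xi|^le^{-\xi^2/2}=(l/e)^{l/2},\\
\norm{\phi^{(l-1)}}_{L^\infty}&\leq\frac1{2\pi}\int|\xi|^{l-1}e^{-\xi^2/2}\dd\xi=\frac{2^{l/2}(l/2-1)!}{2\pi}.
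\end{align*}
Stirling's formula gives $r_l\geq c\sqrt l$. Given $n$, choose $l>n$ with $r_l>n$. Then take $F_n=S_\nu$, with $\nu$ so large that the ratio of the two distances exceeds $n$ and $d_{\mathrm{TV}}(S_\nu,Z)\leq1/n$.
\end{proof}

\end{document}
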